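\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\C{{\mathbb C}}
\def\T{{\mathbb T}}\def\BZ{{\mathbb B}}
\def\opH{{\mathbb H}}\def\opN{{\mathbb N}}\def\opO{{\mathbb O}}\def\opX{{\mathbb X}}
\def\cF{{\mathcal F}}\def\cN{{\mathcal N}}\def\cD{{\mathcal D}}
\def\cJ{{\mathcal J}}\def\cQ{{\mathcal Q}}\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}\def\cL{{\mathcal L}}\def\fM{{\mathfrak M}}
\def\al{\alpha}\def\be{\beta}\def\la{\lambda}\def\s{\sigma}
\def\eps{\varepsilon}\def\om{\omega}\def\ls{\lesssim}
\def\1{{\bf 1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

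\title{The collisionless spin kinetic equations\\ for weakly interacting Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
We derive the collisionless Lhuillier-Lalo\"e equation, and its extension to partially condensed gases, from the many-body dynamics of a multi-component Bose-Hubbard gas. The density is fixed, the coupling $\la$ tends to zero, and space and time are measured in units of $1/\la$. In this limit the thermal cloud is macroscopic, and the exchange term is as large as the direct term. The result holds in every dimension, for arbitrary macroscopic times and for couplings of either sign. The initial states are slowly varying quasifree states whose occupation numbers are bounded below. We show that they stay quasifree up to a positive power of $\la$, in correlation functions of every order. It follows that the Hartree-Fock-Bogoliubov approximation is accurate in this regime. The main tool is a stability estimate for the Heisenberg equations, in which an approximate solution acts through the commutant of the field algebra.
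\end{abstract}

\section{Introduction}

The subject of this paper is the passage from the Schr\"odinger dynamics of a weakly interacting Bose gas with internal states to the nonlinear \emph{kinetic equations} that govern its spin waves.

\subsection{The Many-Body System}

Fix a dimension $d\ge1$ and a number $\nu\ge1$ of internal states. The particles move on the lattice $\Lambda=(\Z/L\Z)^d$, and the coupling constant is
\[
\la:=1/L .
\]
We write $\T=\R^d/\Z^d$ for the macroscopic torus and $\BZ=\R^d/2\pi\Z^d$ for the Brillouin zone, with normalized measure $dk$. The dual lattice is $\Lambda^*=2\pi\la\Z^d/2\pi\Z^d\subset\BZ$.

Let $\cF_\Lambda$ be the bosonic Fock space over $\ell^2(\Lambda;\C^\nu)$. Its annihilation operators are $a_x=(a_{x\al})_{\al=1}^\nu$, and we set $n_{x\al}=a_{x\al}^*a_{x\al}$ and $\opN=\sum n_{x\al}$. The Hamiltonian is
\begin{equation}\label{H}
\opH=\sum_{x}a_x^*(-\Delta a)_x+\la\sum_x a_x^*E(\la x)a_x+\la\sum_xV(n_x),
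\end{equation}
with the on-site interaction
\[
V(n)=\frac12\sum_{\al,\be}U_{\al\be}\,(n_\al n_\be-\delta_{\al\be}n_\al).
\]
Here $-\Delta=\eps(D)$ is the Fourier multiplier with symbol $\eps(k)=2\sum_j(1-\cos k_j)$. The external field $E$ is a smooth function on $\T$ with values in the hermitian matrices, and $U$ is any real symmetric matrix.

Since $\opH$ preserves the finite-dimensional eigenspaces of $\opN$, it defines a unitary group. We follow a state $\om_0$ in macroscopic time:
\begin{equation}
\om_t(\opO):=\om_0\big(e^{it\opH/\la}\,\opO\,e^{-it\opH/\la}\big).
\end{equation}
In one unit of this time a particle travels a macroscopic distance, and the interaction rotates its spin by an angle of order one.

\subsection{Quasifree Initial States}\label{sec:data}

The \emph{truncated correlation functions} $\om^T$ of a state are its cumulants. That is, the expectation of a product of creation and annihilation operators is the sum, over all partitions of the factors, of the products of $\om^T$ over the blocks. A state is \emph{quasifree} if $\om^T$ vanishes beyond second order; see \cite{BR}.

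We take $\om_0$ quasifree, with $\om_0(a_x)=\phi_0(\la x)$, $\om_0^T(a_{x\al},a_{y\be})=0$, and
\begin{equation}\label{data}
\om_0^T(a_{y\be}^*,a_{x\al})=L^{-d}\sum_{k\in\Lambda^*}e^{ik\cdot(x-y)}\big(z\1+g_L(\la x,k)\,g_L(\la y,k)^*\big)_{\al\be}.
\end{equation}
Here $g_L$ is a $\nu\times\nu$ matrix function on $\T\times\Lambda^*$. Functions on $\Lambda^*$ are regarded as functions on $\BZ$ that are constant on the cubes of side $2\pi\la$ centered at the lattice points. Our standing assumptions are the following.
\begin{itemize}
\item[(a)] The function $\phi_0\in C^\infty(\T;\C^\nu)$ and the number $z>0$ do not depend on $L$.
\item[(b)] There are $r>2$, $\theta>0$ and a function $g_0$ such that, for every $m$,
\[
\|g_L\|_{L^r(\BZ;H^m(\T))}\le C_m,\qquad \|g_L-g_0\|_{L^2(\BZ;H^m(\T))}\le C_m\la^\theta .
\]
\end{itemize}
The limiting Wigner function of the thermal cloud is $W_0:=z\1+g_0g_0^*$.

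Every smooth, positive definite $W_0$ arises in this way, with $z$ small and $g_0=(W_0-z)^{1/2}$. So do local equilibria of the ideal gas in its condensed phase, for $d\ge3$. There $g_0$ has a singularity $|k|^{-1}$. One lets $g_L=g_0$ on $\Lambda^*\setminus\{0\}$ and $g_L=0$ at $k=0$, and (b) holds with $2<r<3$ and $\theta=1/2$.

\subsection{Kinetic Equations for Condensate and Thermal Cloud}

For a $\nu\times\nu$ matrix $G$, let
\[
\Sigma(G)_{\al\be}:=\delta_{\al\be}\sum_{\al'}U_{\al\al'}G_{\al'\al'}+U_{\al\be}G_{\al\be}.
\]
The first summand is the direct term and the second is the exchange term. The effective equations for the condensate $\phi(t,X)\in\C^\nu$ and the Wigner matrix $W(t,X,k)$ are
\begin{align}
i\partial_t\phi&=\big(E+\Sigma(\Gamma)+\tfrac12\Sigma(\phi\phi^*)\big)\phi,\label{kin1}\\
\big(\partial_t+\nabla\eps(k)\cdot\nabla_X\big)W&=-i[h,W],\label{kin2}
\end{align}
where
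\[
\Gamma:=\int_\BZ W\,dk,\qquad h:=E+\Sigma(\Gamma+\phi\phi^*).
\]

Two special cases with $\nu=2$ show what these equations describe. First let $U_{\al\be}=U$ for all $\al,\be$, and let $\phi=0$. If $\vec s$ and $\vec B$ are the components of $2W$ and $2E$ along the Pauli matrices, then
\begin{equation}\label{LL}
\big(\partial_t+\nabla\eps(k)\cdot\nabla_X\big)\vec s=\Big(\vec B+U\int_\BZ\vec s\,dk'\Big)\times\vec s .
\end{equation}
This is the collisionless equation of Lhuillier and Lalo\"e \cite{LL} and of Bashkin \cite{Ba}, for the dispersion relation $\eps$. Its nonlinearity is due entirely to exchange. It is the mechanism behind spin segregation \cite{LHWC} and spin self-rephasing \cite{De} in cold gases.

Next consider a homogeneous gas with $E=0$ and with densities $\varrho_1,\varrho_2$. In a pure condensate, $\phi_1\bar\phi_2$ rotates with frequency $(U_{11}-U_{12})\varrho_1-(U_{22}-U_{12})\varrho_2$. In a pure thermal cloud, $\Gamma_{12}$ rotates with \emph{twice} this frequency. This is the factor two in the collisional frequency shift measured in \cite{HLMC}. Coupled equations for both components of the gas were obtained by formal arguments in \cite{OL,NW}.

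\subsection{Summary of Main Results}

Under Conditions (a) and (b) we prove the following, on every bounded interval of macroscopic time. The errors are bounded by a positive power of $\la$, uniformly over the lattice.
\begin{itemize}
\item The one- and two-point functions of $\om_t$ converge to the solution of \eqref{kin1}--\eqref{kin2}; see Theorem~\ref{thm:main}(i),(ii).
\item \emph{Propagation of quasifreeness}: all truncated correlation functions of $\om_t$ of order three or more tend to zero; see Theorem~\ref{thm:main}(iii).
\item The time-dependent Hartree-Fock-Bogoliubov (HFB) approximation reproduces all correlation functions of $\om_t$; see Corollary~\ref{cor:hfb}.
\end{itemize}
Nothing is assumed about $\om_t$ for $t>0$, and the data need not be small.

\subsection{Stability of the Heisenberg Equations}

The obstacle to a derivation is that many bosons can gather on one site. The interaction is quartic in the fields, so it is controlled neither by a number of excitations nor by the entropy relative to a quasifree state. Nor can one hope to exclude collisions, whose total number is expected to be of order $\la L^d$.

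We work with the Heisenberg fields in a representation of Araki-Woods type \cite{AW}, in which $\om_0$ is a vacuum $\Omega$. We construct vectors $A_x(t)$, with a bounded number of quanta, that solve the equation for $a_x(t)\Omega$ up to any prescribed power of $\la$. Each of them is generated from $\Omega$ by an operator which \emph{commutes} with the exact fields at all times. For this reason the difference of the two solutions obeys a linear estimate, once the interaction has been truncated at large occupation numbers.

The growth rate in this estimate increases with the truncation level. Dispersion reduces it to $o(\log L)$, at a level for which the truncation error is still smaller than any power of $\la$. This allows us to reach all macroscopic times.

We briefly describe earlier work. Formal derivations of quantum kinetic equations at weak coupling rest on the hypothesis that the state remains approximately quasifree, or on a term-by-term study of the perturbation series; see \cite{ESY,BCEP,LS}, and \cite{FMS} for the Bose-Hubbard model with spin. The equations obtained by truncating the hierarchy of cumulants are analyzed in \cite{LPV}. For lattice fermions, the damping of time correlations on the kinetic time scale is proved in \cite{MNST}.

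Rigorous results on effective dynamics of bosons mostly concern an almost complete condensate or a mean-field scaling; see, e.g., \cite{GM,CH}. The closest one known to us is \cite{CDS}, which treats a mean-field gas at positive temperature. In these regimes the exchange term of the cloud is of lower order. The HFB equations for mixed quasifree states were formulated and shown to be well-posed in \cite{BBCFS}, without a comparison to the many-body dynamics. To our knowledge, neither \eqref{LL} nor \eqref{kin1}--\eqref{kin2} has previously been derived from the dynamics of a Bose gas.

For classical random waves, the method of combining a high-order approximate solution with a stability estimate is well established \cite{CG,DH}. An effective equation driven by trivial resonances, as \eqref{kin2} is, was obtained for a Klein-Gordon system in \cite{SST}. Those arguments work with one realization of the field at a time, which has no counterpart for quantum fields. Our use of a large moment in Lemma~\ref{lem:transfer} is in the spirit of Yudovich's argument \cite{Yu}. The absence of a logarithm in Lemma~\ref{lem:average} is related to the bounds of \cite{HT} for Gaussian random matrices.

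\subsection{Organization of the paper}

Section~\ref{sec:results} contains the precise statements. In Section~\ref{sec:rep} we represent the initial state and introduce the commuting operators. The approximate solutions are built in Section~\ref{sec:approx}, and their stability is proved in Section~\ref{sec:stab}. Section~\ref{sec:proof} completes the derivation and treats the HFB equations. The Cauchy problem for \eqref{kin1}--\eqref{kin2} and two dispersive lemmas are deferred to the Appendices.

\section{The kinetic equations and the weak-coupling limit}\label{sec:results}

\paragraph{Spaces and conventions.}
Let $\mathcal X^m$ be the space of pairs $(\phi,W)\in H^m(\T)\times L^1(\BZ;H^m(\T))$ with $W$ hermitian. Conditions (a) and (b) give $(\phi_0,W_0)\in\mathcal X^m$ for all $m$. We fix $T\ge1$ and set
\begin{equation}\label{kappa}
\kappa:=\la^{\min\{\theta,\ \frac1{12}-\frac1{6r}\}} .
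\end{equation}
The constants implied by $\ls$ and $O(\cdot)$ may depend on the data, on $T$, and on fixed integers such as the order of a correlation function. They never depend on $L$, on lattice sites, or on $t\in[0,T]$. We always take $L$ sufficiently large.

\begin{proposition}\label{prop:wp}
Let $m>d/2+1$. For every initial condition in $\mathcal X^m$, the system \eqref{kin1}--\eqref{kin2} has a unique solution in $C([0,\infty);\mathcal X^m)$.
\end{proposition}

This is proved in Appendix~\ref{app:wp}. From now on $(\phi,W)$ is the solution with initial condition $(\phi_0,W_0)$. We write $a^+=a$ and $a^-=a^*$, and likewise for other operators and for complex numbers.

\begin{theorem}\label{thm:main}
Let $d,\nu\ge1$, and assume Conditions (a) and (b). The following estimates hold uniformly in $t\in[0,T]$ and in all lattice sites.
\begin{enumerate}
\item[(i)] Condensate:
\[
|\om_t(a_{x\al})-\phi_\al(t,\la x)|\ls\kappa^{1/2}.
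\]
\item[(ii)] Thermal cloud: for $y\in\Z^d$,
\[
\Big|\om_t^T(a^*_{x-y,\be},a_{x\al})-\int_\BZ e^{ik\cdot y}\,W_{\al\be}(t,\la x,k)\,dk\Big|\ls\kappa^{1/2}+\la|y| .
\]
\item[(iii)] Absence of pairing and propagation of quasifreeness: for each $j\ge3$,
\[
|\om_t^T(a_{x\al},a_{y\be})|+|\om_t^T(a^{\s_1}_{x_1\al_1},\dots,a^{\s_j}_{x_j\al_j})|\ls\kappa^{1/2}.
\]
\end{enumerate}
\end{theorem}

Thus, near the macroscopic point $X$, all correlation functions converge to those of the homogeneous quasifree state with condensate $\phi(t,X)$ and momentum distribution $W(t,X,\cdot)$.

As in \cite{BBCFS}, we define the HFB evolution to be the family of quasifree states with $\om^q_0=\om_0$ and
\begin{equation}\label{hfb}
i\la\,\partial_t\om^q_t(\opO)=\om_t^q([\opO,\opH])
\end{equation}
for all polynomials $\opO$ of degree at most two in the fields.

\begin{corollary}\label{cor:hfb}
Under the same assumptions, $|\om_t(\opO)-\om^q_t(\opO)|\ls\kappa^{1/2}$ for every product $\opO$ of a fixed number of operators $a^\s_{x\al}$.
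\end{corollary}

Both statements are proved in Section~\ref{sec:proof}.

\begin{remark}
The number $z$ may be arbitrarily small, but the proof needs $z>0$. It therefore does not cover exactly polarized states, or gases in the continuum. The collision terms of \cite{LL,NW} belong to the longer microscopic time scale $\la^{-2}$ and are not derived here. We have not optimized the exponent in \eqref{kappa}.
\end{remark}

\section{Representation of the Initial State and Right Multiplication}\label{sec:rep}

In this section we realize $\om_0$ as a vacuum state. We then define a product of vectors which reproduces the product of field operators.

Let $u(t,X,k)$ be the unitary matrix that solves
\begin{equation}\label{u}
\big(\partial_t+\nabla\eps(k)\cdot\nabla_X\big)u=-ihu,\qquad u|_{t=0}=\1 .
\end{equation}
Both $u$ and $\partial_tu$ are smooth in $(X,k)$. For $k\in\Lambda^*$, the function
\[
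g_L(t,X,k):=u(t,X,k)\,g_L(X-t\nabla\eps(k),k)
\]
solves the same equation. Put $W_L(t):=z\1+g_L(t)g_L(t)^*$ and $\Gamma_L:=\int W_L\,dk$. Since $W=u\,W_0(X-t\nabla\eps(k),k)\,u^*$, Condition (b) implies that, for all $m$,
\begin{equation}\label{WL}
\|W_L(t)-W(t)\|_{L^1(\BZ;H^m)}\ls\la+\la^\theta\ls\kappa .
\end{equation}

\paragraph{The representation.}
Let $\cF=\bigoplus_n\cF_n$ be the Fock space over $\ell^2(\Lambda^*;\C^{4\nu})$, with vacuum $\Omega$, number operator $\cN$ and annihilation operators $b_{p,j}$. The operator $b^*_{p,j}$ creates momentum $p$, and $P$ denotes the total momentum modulo $2\pi$. We group the $4\nu$ components into four families $b^{(1)},\dots,b^{(4)}$ of size $\nu$, and define
\[
w_k:=\sqrt{1+z}\;b^{(1)}_{-k}+\sqrt z\;b^{(2)*}_k,\qquad \zeta_k:=b^{(3)}_{-k}+b^{(4)*}_k .
\]
The $w_k$ obey the canonical commutation relations (CCR). The $\zeta_k$ and $\zeta_k^*$ all commute with each other. Set $\psi_x(t):=\phi(t,\la x)+\xi_x(t)$, where
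\begin{equation}\label{xi}
\xi_x(t):=L^{-d/2}\sum_{k\in\Lambda^*}e^{ik\cdot x-it\eps(k)/\la}\big(u(t,\la x,k)\,w_k+g_L(t,\la x,k)\,\zeta_k\big).
\end{equation}
The vacuum expectations of $\xi\xi$ vanish. At a single site,
\begin{equation}\label{contr}
\langle\Omega,\xi_{x\be}^*\xi_{x\al}\Omega\rangle=\Gamma_L(t,\la x)_{\al\be},\qquad[\xi_{x\al},\xi_{x\be}^*]=\delta_{\al\be},\qquad[\xi_{x\al},\xi_{x\be}]=0 .
\end{equation}
The operators $\psi_x(0)$ satisfy the CCR on all of $\Lambda$, and $\Omega$ induces on them the state $\om_0$. We therefore identify
\[
a_x=\psi_x(0).
\]

There are finitely many modes. Hence a Bogoliubov transformation and a Weyl translation identify $\cF$ with a product $\cF_\Lambda\otimes\cF'$, in which $a_x$ acts on the first factor. These transformations preserve the Schwartz space $\cD=\bigcap_m\mathrm{Dom}\,\cN^m$. All operator identities below are understood on $\cD$.

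We call an operator \emph{physical} if it acts on the first factor, changes $\opN$ by a bounded amount, and is bounded relative to a power of $\opN+1$. Physical operators preserve $\cD$. Since $\|a_x^\pm(\cN+1)^{-1/2}\|\ls1$, we have, for fixed $j$ and uniformly in $m$,
\begin{equation}\label{Nbound}
\|(\opN+1)^j\,\1(\cN\le m)\|\ls L^{dj}(m+1)^j .
\end{equation}

\paragraph{Right multiplication.}
With $s_0:=\sqrt{z/(1+z)}$, consider the operators
\[
b_p^{(1)*}+s_0^{-1}b^{(2)}_{-p},\qquad b_p^{(2)*}+s_0\,b^{(1)}_{-p},\qquad b_p^{(3)*}+b^{(4)}_{-p},\qquad b_p^{(4)*}+b^{(3)}_{-p}.
\]
We denote their components by $\tilde b_{p,j}=b^*_{p,j}+\sum_lS_{jl}b_{-p,l}$. The matrix $S$ does not depend on $L$. This is where $z>0$ is used.

The linear span of the $\tilde b_{p,j}$ is closed under adjoints. Let $\fM$ be the $*$-algebra with unit that they generate. One checks from the CCR that $\fM$ commutes with $w,w^*,\zeta,\zeta^*$. In particular the $\tilde b_{p,j}$ act on $\cF'$, so that $\fM$ \emph{commutes with all physical operators}.

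A vector $\Psi\in\cF_{\le n}:=\bigoplus_{m\le n}\cF_m$ is a polynomial in the $b^*$ applied to $\Omega$. Let $R(\Psi)$ be the normally ordered operator obtained by replacing each $b^*$ in this polynomial by $\tilde b$. By Wick's theorem, $R$ is a bijection from the finite-particle vectors onto $\fM$, with inverse $Y\mapsto Y\Omega$. The usual bound for normally ordered monomials with square-summable kernels gives
\begin{equation}\label{Rbound}
\|R(\Psi)^\pm\,\1(\cN\le m)\|\le C_n(m+1)^{n/2}\|\Psi\|,\qquad\Psi\in\cF_{\le n},
\end{equation}
with $C_n$ independent of $L$. We define
\[
\Phi\circ\Psi:=R(\Psi)\Phi .
\]

\begin{lemma}\label{lem:prod}
The product $\circ$ has the following properties.
\begin{enumerate}
\item It is associative, and $\|\Phi\circ\Psi\|\le C_n\|\Phi\|\|\Psi\|$ on $\cF_{\le n}$. The translations $e^{ix\cdot P}$ are automorphisms of it.
\item If $\opO$ is a polynomial in $w,w^*,\zeta,\zeta^*$, then $(\opO\Omega)\circ\Psi=\opO\Psi$.
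\item Let $\Xi,\Xi'\in\cF_1$ and $\Psi\in\cF_n$. Both $\Xi\circ\Psi$ and $\Psi\circ\Xi$ equal $b^*(\Xi)\Psi$ plus a vector in $\cF_{n-1}$, which we call a contraction of $\Xi$ with $\Psi$.

A product of $\Xi,\Xi',\Psi$, in which $\Xi$ stands to the left of $\Xi'$, equals
\[
b^*(\Xi)b^*(\Xi')\Psi+\langle\Omega,\Xi\circ\Xi'\rangle\Psi+b^*(\Xi)\Psi'+b^*(\Xi')\Psi''
\]
plus a vector in $\cF_{n-2}$. Here $\Psi'$ and $\Psi''$ are contractions of $\Xi'$ and of $\Xi$ with $\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $R(\Phi\circ\Psi)$ and $R(\Psi)R(\Phi)$ belong to $\fM$ and agree on $\Omega$. Hence they are equal, which is associativity. The bound is \eqref{Rbound}, and covariance follows from $e^{ix\cdot P}\tilde b_{p,j}e^{-ix\cdot P}=e^{ix\cdot p}\tilde b_{p,j}$. For (2), we have $R(\Psi)\opO\Omega=\opO R(\Psi)\Omega$. Statement (3) is Wick's theorem.
\end{proof}

\section{Approximate Solutions of the Heisenberg Equations}\label{sec:approx}

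For a family $A=(A^\s_{x\al})$, $\s=\pm$, let $(\cL A)^\s:=(i\s\partial_t-\la^{-1}\eps(D))A^\s$ and
\begin{equation}\label{Q}
\cQ(A)^\s_{x\al}:=\sum_\be\Big(E^\s_{\al\be}(\la x)A^\s_{x\be}+U_{\al\be}\,A^-_{x\be}\circ A^+_{x\be}\circ A^\s_{x\al}\Big).
\end{equation}
Here $E^+:=E$ and $E^-:=\bar E-\mathrm{diag}(U_{\al\al})$. With the operator product in place of $\circ$, the Heisenberg equations read $\cL a=\cQ(a)$. Note that the occupation numbers stand on the left for both signs.

We solve these equations after projecting onto at most $K$ quanta:
\begin{equation}\label{gal}
\cL A=\1(\cN\le K)\,\cQ(A),\qquad A^\s_{x\al}(0)=a^\s_{x\al}\Omega .
\end{equation}
This is a finite system of ordinary differential equations for vectors in $\cF_{\le K}$. No relation between $A^+$ and $A^-$ is imposed. We will show that the solution stays close to
\[
Z^\s_{x\al}(t):=\psi^\s_{x\al}(t)\Omega,
\]
and that the residual $\cR:=\1(\cN>K)\cQ(A)$ is very small.

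\begin{proposition}\label{prop:approx}
Let $K\ge1$ and $\eta:=\kappa^{1/8}$. The solution of \eqref{gal} exists on $[0,T]$, and
\[
\|A^\s_{x\al}(t)-Z^\s_{x\al}(t)\|\ls\eta^4,\qquad\|\cR^\s_{x\al}(t)\|\ls\eta^{K-2}.
\]
\end{proposition}

The proof follows Lemma~\ref{lem:create} below.

\paragraph{Notation.}
A \emph{field} is a continuous map $F:[0,T]\times\Lambda\to\cF_{\le n}$, with $n$ independent of $L$. It has a unique expansion
\[
F_x(t)=\sum_{q\in\Lambda^*}e^{ix\cdot(q+P)}\hat F(q,t),
\]
and we put
\[
\|F\|_t:=\sum_q\sup_{s\le t}\|\hat F(q,s)\| .
\]
For a family of fields we also sum over $\s$ and $\al$. A Fourier multiplier $\chi(D)$ in the variable $x$ acts on $\hat F(q)$ as $\chi(q+P)$. Let
\[
\cJ_\s F(t):=\int_0^te^{-i\s(t-s)\eps(D)/\la}F(s)\,ds .
\]
The definitions and Lemma~\ref{lem:prod}(1) give
\begin{equation}\label{alg}
\|F_x(t)\|\le\|F\|_t,\qquad\|F\circ G\|_t\ls\|F\|_t\|G\|_t,\qquad\|\cJ_\s F\|_t\le\int_0^t\|F\|_s\,ds .
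\end{equation}
The projections onto $\cF_n$, and multipliers with $|\chi|\le1$, do not increase $\|\cdot\|_t$.

Dispersion fails at two momentum transfers, $k_+:=0$ and $k_-:=(\pi,\dots,\pi)$. Let $\delta:=\la^{1/3}$. Choose $\chi_\pm:\BZ\to[0,1]$ with Lipschitz constant $1/\delta$, equal to $1$ for $|k-k_\pm|\le\delta$ and to $0$ for $|k-k_\pm|\ge2\delta$. Put $\Pi_\pm:=\chi_\pm(D)$ and $\Pi:=\Pi_++\Pi_-$. Then $\|\Pi_\pm F\|_t\le\|\Pi F\|_t$.

Multiplication by $e_\mu(x):=e^{2\pi i\la\mu\cdot x}$, $\mu\in\Z^d$, shifts $q$ by $2\pi\la\mu$. Therefore
\begin{equation}\label{comm}
\|[\Pi_\pm,e_\mu]F\|_t\ls\la^{2/3}|\mu|\,\|F\|_t .
\end{equation}
A function $c(t,\la x)$ is \emph{slow} if $c$ is bounded in $C([0,T];H^m)$ for every $m$. Summing its Fourier series, we obtain
\begin{equation}\label{slow}
\|cF\|_t\ls\|F\|_t,\qquad\|\Pi_\pm cF\|_t\ls\|\Pi_\pm F\|_t+\kappa\|F\|_t .
\end{equation}

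A \emph{wave of sign} $\s$ is a field of the form
\begin{equation}\label{wave}
\Xi_x(t)=L^{-d/2}\sum_{p,j}e^{ip\cdot x-i\s t\eps(p)/\la}f_j(t,\la x,p)\,b^*_{p,j}\Omega,
\end{equation}
where $f$ and $\partial_tf$ are bounded in $L^r(\BZ;H^m)$ for every $m$. Waves satisfy $\|\Xi\|_T\ls1$. The field $\xi^\s_\al\Omega$ is a wave of sign $\s$.

The next lemma, proved in Appendix~\ref{app:disp}, says that it is costly to create a quantum in a wave. No regularity of $F$ in time is required.

\begin{lemma}\label{lem:create}
Let $\Xi$ be a wave of sign $\s'$, let $\Xi'$ be any wave, and let $F$ be a field. Then
\begin{align}
\|\Pi\,b^*(\Xi)F\|_t&\ls\kappa\|F\|_t,\label{c1}\\
\|\cJ_\s\,b^*(\Xi)F\|_t&\ls\int_0^t\|\Pi_{\s\s'}F\|_s\,ds+\kappa\|F\|_t,\label{c2}\\
\|\cJ_\s\,b^*(\Xi)b^*(\Xi')F\|_t&\ls\kappa\|F\|_t.\label{c3}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
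Let $B:=A-Z$ and $\cS:=\cQ(Z)-\cL Z$. As long as $A$ exists,
\begin{equation}\label{Beq}
B^\s=-i\s\,\1(\cN\le K)\,\cJ_\s\big(\cS+\cQ(Z+B)-\cQ(Z)\big)^\s .
\end{equation}
Write $F_n$ for the component of $F$ in $\cF_n$, and define
\[
\tn F_t:=\sum_{n=0}^K\eta^{-n}\big(\|F_n\|_t+\eta^{-1}\|\Pi F_n\|_t\big),\qquad y(t):=\tn B_t .
\]
The function $y$ is continuous and $y(0)=0$. We estimate the contributions to $y(t)$ from the right side of \eqref{Beq}.

\emph{The source.} Normal ordering with \eqref{contr} gives
\begin{multline*}
\cQ(\psi)^+_\al=\big[\big(E+\Sigma(\Gamma_L)+\tfrac12\Sigma(\phi\phi^*)\big)\phi\big]_\al+\big[\big(E+\Sigma(\Gamma_L+\phi\phi^*)\big)\xi\big]_\al\\
+\sum_\be U_{\al\be}\,\phi_\al\phi_\be\,\xi_\be^*+\dots,
\end{multline*}
where the omitted terms are normally ordered products of two or three factors $\xi^\pm$, with slow coefficients. On the other hand,
\[
\eps(k+2\pi\la\mu)=\eps(k)+2\pi\la\,\mu\cdot\nabla\eps(k)+O(\la^2|\mu|^2).
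\]
Together with \eqref{u}, $\eps(0)=0$ and $\nabla\eps(0)=0$, this yields $(\cL\psi)^+=i\partial_t\phi+h\xi$, up to $\la$ times a slow function and a term like \eqref{xi} whose symbols are $O(\la)$ in every $L^2(\BZ;H^m)$. By \eqref{contr}, the formulas for $\s=-$ are the adjoints of these.

Now use \eqref{kin1} and \eqref{WL}. Up to a field of norm $O(\kappa)$, $\cS^\s$ is a sum of terms of two kinds. Those of the first kind are $b^*(\Xi)b^*(\Xi')F$ with $\|F\|_T\ls1$, and \eqref{c3} applies to them. Those of the second kind are $b^*(\Xi)\,c\,\Omega$, with $c$ slow and $\Xi$ of sign $-\s$. For these we use \eqref{c2}, \eqref{slow} and $\Pi_-\Omega=0$. Hence $\|\cJ_\s\cS^\s\|_T\ls\kappa$. As $\cS$ takes values in $\cF_{\le3}$, it contributes $O(\eta^{-4}\kappa)=O(\eta^4)$.

\emph{Terms linear in $B$.} Each $Z^\s_\al$ is the sum of a wave and a slow multiple of $\Omega$. By Lemma~\ref{lem:prod}(3) and \eqref{contr}, the terms linear in $B_n$ are of five types.
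\begin{enumerate}
\item Terms $cB_n$ with $c$ slow. By \eqref{slow}, $\tn{cB_n}_s\ls y(s)$.
\item Fields $F$ in $\cF_{n-1}$ or $\cF_{n-2}$ with $\|F\|_s\ls\|B_n\|_s$. For these, $\tn F_s\ls\eta^{-n}\|B_n\|_s\le y(s)$.
\item Terms $b^*(\Xi)F$, with $F$ in $\cF_{n-1}$ and $\|F\|_s\ls\|B_n\|_s$. By \eqref{c1}, $\tn{b^*(\Xi)F}_s\ls y(s)$.
\item Terms $b^*(\Xi)\,cB_n$. By \eqref{c1}, \eqref{c2} and \eqref{slow},
\[
\tn{\cJ_\s b^*(\Xi)\,cB_n}_t\ls\eta^{-n-1}\int_0^t\|\Pi B_n\|_s\,ds+\kappa\eta^{-n-2}\|B_n\|_t .
\]
\item Terms $b^*(\Xi)b^*(\Xi')B_n$. By \eqref{c3}, they contribute $O(\kappa\eta^{-n-3}\|B_n\|_t)$.
\end{enumerate}
For the first three types we then apply \eqref{alg}, noting that $\Pi$ commutes with $\cJ_\s$. The total contribution is $\ls\int_0^ty(s)\,ds+\eta^5y(t)$.

\emph{Nonlinear terms.} We have $\|B_n\|_s\le\eta^ny(s)$ and $\|Z_n\|_s\ls\eta^{n-1}$. A product of components of orders $n_1,n_2,n_3$ lies in $\cF_{\le n_1+n_2+n_3}$. Hence these terms contribute $\ls\int_0^t(\eta^{-2}y^2+\eta^{-1}y^3)\,ds$.

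\emph{Conclusion.} As long as $y\le\eta^3$, we have found that $y(t)\ls\eta^4+\int_0^ty(s)\,ds$. By Gr\"onwall's lemma and continuity, the solution exists on $[0,T]$ and $y(T)\ls\eta^4$. This proves the first estimate, and it shows that $\|A_n\|_T\ls\eta^{n-1}$ for all $n$. Only products with $n_1+n_2+n_3\ge K+1$ enter $\cR$. Therefore $\|\cR\|_T\ls\eta^{K-2}$.
\end{proof}

\section{Stability of the Approximate Solutions}\label{sec:stab}

We now compare $A$ with the exact dynamics of a truncated Hamiltonian. Let
\[
\ell:=\lceil(\log L)^{5/4}\rceil,\qquad n_*:=\lceil\ell^{3/2}\rceil .
\]
Then $e^{-\ell/2}$ is smaller than every power of $\la$, whereas $\ell^{3/4}=o(\log L)$.

Let $V_*(n)$ be obtained from $V(n)$ by replacing each $n_\al$ by $\min\{n_\al,n_*\}$. Let $\opH_*$ be \eqref{H} with $V_*$ in place of $V$. A hat on an operator denotes its evolution under $\opH_*$, as in $\hat a_x(t)=e^{it\opH_*/\la}a_xe^{-it\opH_*/\la}$. With the unit vectors $\mathbf e_\al\in\Z^\nu$, put
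\[
v^+_\al(n):=V_*(n+\mathbf e_\al)-V_*(n),\qquad v^-_\al(n):=V_*(n)-V_*(n-\mathbf e_\al)+U_{\al\al}.
\]
Then $|v^\s_\al|\ls n_*$, and $v_\al^\s(n)=\sum_\be U_{\al\be}n_\be$ if $|n|:=\sum_\be n_\be<n_*$. The truncated fields satisfy
\begin{equation}\label{trunc}
(\cL\hat a)^\s_{x\al}=(E^\s\hat a^\s)_{x\al}+v^\s_\al(\hat n_x)\,\hat a^\s_{x\al}.
\end{equation}
The objects to be estimated are
\[
\rho^\s_{x\al}(t):=\hat a^\s_{x\al}(t)\Omega-A^\s_{x\al}(t),\qquad\Theta_x(t):=\1(|\hat n_x(t)|\ge n_*).
\]
We write $\|\rho_x\|^2=\sum_{\s,\al}\|\rho^\s_{x\al}\|^2$ and $\|\rho\|^2=\sum_x\|\rho_x\|^2$.

\begin{theorem}\label{thm:stab}
For every $M$ there is a $K$ such that
\[
\|\rho(t)\|+\max_x\|\Theta_x(t)\Omega\|\ls L^{-M},\qquad 0\le t\le T .
\]
\end{theorem}

We need two lemmas. The first shows that the vectors occurring in the proof behave, with respect to $\fM$, as if they contained only $O(\ell)$ quanta. We have no such information about their actual number of quanta.

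\begin{definition}
Let $\mathfrak e$ be a finite-dimensional Hilbert space. A vector in $\mathfrak e\otimes\cF$, depending on $L$, is tame if for some fixed $C$ it is a sum of at most $L^C$ vectors $e\otimes\opX\Psi$. Here $\|e\|\le1$, $\Psi\in\cF_{\le C}$, the operator $\opX$ is physical, and $\|\Psi\|+\|\opX(\opN+1)^{-1}\|\le L^C$.
\end{definition}

The vectors $\rho^\s_{x\al}(t)$ and $\Theta_x(t)\Omega$ are tame. Tameness is preserved by the operators $R(A^\s_{x\al}(s))$, and by the free evolution in the variable $x$.

\begin{lemma}\label{lem:transfer}
Let $Y$ be a polynomial of bounded degree in the $\tilde b_{p,j}$, whose coefficients are linear maps from $\mathfrak e$ to some Hilbert space. For tame $\Phi\in\mathfrak e\otimes\cF$ there is a fixed $C'$ such that
\[
\|Y\Phi\|\le 3\,\|Y\1(\cN\le C'\ell)\|\,\big(\|\Phi\|+e^{-\ell}\big).
\]
\end{lemma}

\begin{proof}
Let $Q:=Y^*Y$ and $m:=\|Y\1(\cN\le C'\ell)\|$. The operator $Q$ changes $\cN$ by a bounded amount. For $C'$ large, the vectors $Q^j(e\otimes\Psi)$ with $j\le\ell$ therefore have at most $C'\ell$ quanta, and their norms are at most $m^{2j}\|\Psi\|$.

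The entries of $Q$ lie in $\fM$, so that $Q^\ell(e\otimes\opX\Psi)=\opX Q^\ell(e\otimes\Psi)$. With \eqref{Nbound} we get
\[
\|Q^\ell\Phi\|\le L^{C''}m^{2\ell}\le e^\ell m^{2\ell}.
\]
The sequence $\|Q^j\Phi\|$ is logarithmically convex, by the Cauchy-Schwarz inequality. With $s:=\|\Phi\|+e^{-\ell}$, it follows that
\[
\|Y\Phi\|^2\le\|\Phi\|\,\|Q\Phi\|\le\|\Phi\|^{2-1/\ell}\|Q^\ell\Phi\|^{1/\ell}\le e\,m^2s^{2-1/\ell}\le e^2m^2s^2 .\qedhere
\]
\end{proof}

By \eqref{Rbound} and Proposition~\ref{prop:approx}, on $\cF_{\le C'\ell}$ we have $\|R(Z^\s_{x\al})\|\ls\ell^{1/2}$ and $\|R(A^\s_{x\al}-Z^\s_{x\al})\|\ls\eta^4\ell^{K/2}\ls1$. Hence, for tame $\Phi$,
\begin{equation}\label{point}
\|R(A^\s_{x\al}(t))\Phi\|\ls\ell^{1/2}\big(\|\Phi\|+e^{-\ell}\big).
\end{equation}
The factor $\ell^{1/2}$ reflects the rare large values of a Gaussian field. It disappears after a short average in time. This is the content of the second lemma, which is proved in Appendix~\ref{app:disp}.

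\begin{lemma}\label{lem:average}
Let $J\subset[0,T]$ be an interval of length $\tau:=\la^{1/3}$. Let $\Phi\in\ell^2(\Lambda)\otimes\cF$ be tame, and put $\Phi(s):=e^{-i\s s\eps(D)/\la}\Phi$. Then, for all $\s,\s',\al$,
\[
\frac1\tau\int_J\sum_x\|R(A^{\s'}_{x\al}(s))\,\Phi_x(s)\|^2\,ds\ls\big(\|\Phi\|+e^{-\ell}\big)^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
\emph{Step 1: The equation for $\rho$.} Since $\fM$ commutes with physical operators, $v^\s_\al(\hat n_x)A^\s_{x\al}=R(A^\s_{x\al})v^\s_\al(\hat n_x)\Omega$. Subtracting \eqref{gal} from \eqref{trunc}, applied to $\Omega$, we find
\begin{equation}\label{rhoeq}
(\cL\rho)^\s_{x\al}-(E^\s\rho^\s)_{x\al}-v^\s_\al(\hat n_x)\rho^\s_{x\al}=F^\s_{x\al}:=R(A^\s_{x\al})\,G^\s_{x\al}+\cR^\s_{x\al},
\end{equation}
where
\[
G^\s_{x\al}:=v^\s_\al(\hat n_x)\Omega-\sum_\be U_{\al\be}\,A^-_{x\be}\circ A^+_{x\be}.
\]
The operator $\la^{-1}\eps(D)+E^\s+v^\s(\hat n)$ is bounded and self-adjoint on $\ell^2(\Lambda;\C^\nu)\otimes\cF$. We have $\rho(0)=0$, and
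\begin{equation}\label{energy}
\|\rho(t')\|\le\|\rho(t)\|+\int_t^{t'}\|F(s)\|\,ds,\qquad t\le t'.
\end{equation}

\emph{Step 2: The forcing at one site.} We fix $x$ and $t$, and mostly omit them. The letter $Y$ stands for any of the operators $R(A^\s_{x\al})$, and we put
\[
\mathfrak m_x:=\sum_{\s,\s',\al,\be}\|R(A^{\s'}_{x\al})\rho^{\s}_{x\be}\| .
\]
In this step we suppress the additive errors $O(e^{-\ell/2})$ which come from \eqref{point}. The basic identity is
\begin{equation}\label{I}
I_\be:=\hat n_\be\Omega-A_\be^-\circ A_\be^+=\hat a_\be^*\,\rho^+_\be+R(A_\be^+)\,\rho^-_\be .
\end{equation}
It holds because $\hat a^*_\be A^+_\be=R(A^+_\be)\hat a^*_\be\Omega$. We also use the bounds
\[
\|(1-\Theta)\,\hat a^*_\be\|\le n_*^{1/2},\qquad\big\|\Theta\,|\hat n|^{-1}\hat a_\be^*\big\|\le n_*^{-1/2}.
\]

For small occupation numbers, $(1-\Theta)G^\s_\al=(1-\Theta)\sum_\be U_{\al\be}I_\be$. We commute $Y$ past $(1-\Theta)\hat a_\be^*$ in the first term of \eqref{I}, and apply \eqref{point} to $Y$ in the second. This gives
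\begin{equation}\label{low}
\|Y(1-\Theta)G^\s_\al\|\ls(n_*^{1/2}+\ell^{1/2})\,\mathfrak m_x .
\end{equation}

For large occupation numbers we start from $\Theta\Omega=\Theta|\hat n|^{-1}\sum_\be\hat n_\be\Omega$. By \eqref{I}, this reads
\begin{equation}\label{Theta}
\Theta\Omega=\Theta\,|\hat n|^{-1}\sum_\be\Big(\hat a_\be^*\rho_\be^++R(A_\be^+)\rho_\be^-+R(A^+_\be)R(A^-_\be)\,\Theta\Omega\Big).
\end{equation}
By \eqref{point}, the last term has norm $\ls\ell n_*^{-1}\|\Theta\Omega\|$. Since $\ell/n_*\to0$, it can be absorbed in the left side, and we obtain
\begin{equation}\label{tail}
\|\Theta\Omega\|\ls n_*^{-1/2}\|\rho_x\| .
\end{equation}
If we apply $Y$ to \eqref{Theta} before estimating, we get
\[
\|Y\Theta\Omega\|\ls n_*^{-1/2}\,\mathfrak m_x+n_*^{-1}\ell^{3/2}\|\Theta\Omega\| .
\]
Now
\[
Y\Theta G^\s_\al=v^\s_\al(\hat n)\,Y\Theta\Omega-\sum_\be U_{\al\be}\,YR(A_\be^+)R(A_\be^-)\Theta\Omega,
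\]
and $|v^\s_\al|\ls n_*$. Therefore
\begin{equation}\label{high}
\|Y\Theta G^\s_\al\|\ls n_*^{1/2}\,\mathfrak m_x+\ell^{3/2}n_*^{-1/2}\|\rho_x\| .
\end{equation}
We add \eqref{low}, \eqref{high} and the bound on $\cR$. The suppressed errors are smaller than $\eta^{K-2}$, so that
\begin{equation}\label{force}
\|F^\s_{x\al}\|\ls\ell^{3/4}\big(\mathfrak m_x+\|\rho_x\|\big)+\eta^{K-2}.
\end{equation}

\emph{Step 3: Averaging in time.} Let
\[
y(t):=L^{d/2}\eta^{K-2}+\sup_{s\le t}\|\rho(s)\|,\qquad\|\mathfrak m\|^2:=\sum_x\mathfrak m_x^2 .
\]
From \eqref{point} and \eqref{force} we have the rough bound $\|F(s)\|\ls\ell^{5/4}y(s)$. Also, $E^\s+v^\s$ has norm $O(\ell^{3/2})$. For $s\in J=[t,t+\tau]$, Duhamel's formula for \eqref{rhoeq} thus gives
\[
\big\|\rho^\s(s)-e^{-i\s(s-t)\eps(D)/\la}\rho^\s(t)\big\|\ls\tau\ell^{3/2}\,y(t+\tau).
\]
We apply \eqref{point} to this difference, site by site, and Lemma~\ref{lem:average} to the freely evolving part. The result is
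\[
\int_J\|\mathfrak m(s)\|\,ds\ls\tau(1+\tau\ell^2)\,y(t+\tau)\ls\tau\,y(t+\tau).
\]
Now \eqref{energy} and \eqref{force} imply that
\[
y(t+\tau)\le y(t)+C\tau\ell^{3/4}\,y(t+\tau).
\]
We iterate this inequality, having constructed $A$ on $[0,T+1]$. Since $\tau\ell^{3/4}\to0$, we find
\[
y(T)\le e^{2C(T+1)\ell^{3/4}}y(0)\ls L^{1+d/2}\,\eta^{K-2}.
\]
As $\eta$ is a fixed positive power of $\la$, this is $O(L^{-M})$ for large $K$. The bound on $\Theta_x\Omega$ follows from \eqref{tail}.
\end{proof}

\section{Correlation functions and relation with the HFB equations}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\opO=a_1\cdots a_j$, where $a_i:=a^{\s_i}_{x_i\al_i}$ and $j\ge1$. We use the same abbreviation for $\hat a$, $A$, $\rho$ and $\psi$. Choose $M:=dj+6d+2$, and take $K$ from Theorem~\ref{thm:stab}.

We first remove the truncation. We have $|V-V_*|(n)\ls|n|^2\,\1(|n|\ge n_*)$, and $\opN$ is conserved by both evolutions. By Duhamel's formula, the Cauchy-Schwarz inequality and \eqref{Nbound},
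\begin{align*}
\|(e^{-it\opH/\la}-e^{-it\opH_*/\la})\Omega\|&\ls\sum_x\int_0^t\|\opN^2\Theta_x(s)\Omega\|\,ds\\
&\le\sum_x\int_0^t\|\Theta_x(s)\Omega\|^{1/2}\|\opN^4\Omega\|^{1/2}ds\ls L^{3d-M/2}.
\end{align*}
Both $\opO$ and $\opO^*$ are bounded relative to $(\opN+1)^{j/2}$. Hence
\[
\om_t(\opO)=\langle\Omega,\hat a_1\cdots\hat a_j\Omega\rangle+O(\la).
\]

Next we replace the fields one at a time, starting from the right:
\[
\hat a_1\cdots\hat a_j\Omega-A_1\circ\dots\circ A_j=\sum_{i=1}^j\hat a_1\cdots\hat a_{i-1}\,R(\Psi_i)\,\rho_i .
\]
Here $\Psi_i:=A_{i+1}\circ\dots\circ A_j$ and $\Psi_j:=\Omega$. We take the scalar product with $\Omega$ and move the operators to the other side. By \eqref{Nbound} and \eqref{Rbound},
\[
\|(\hat a_1\cdots\hat a_{i-1})^*R(\Psi_i)^*\Omega\|\ls L^{dj/2}.
\]
The sum therefore contributes $O(L^{dj/2-M})$. Finally, Proposition~\ref{prop:approx} and Lemma~\ref{lem:prod} allow us to replace $A$ by $Z$. We arrive at
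\begin{equation}\label{final}
\om_t(a_1\cdots a_j)=\langle\Omega,\psi_1(t)\cdots\psi_j(t)\Omega\rangle+O(\kappa^{1/2}).
\end{equation}

The expectations on the right are bounded. Truncated correlation functions are polynomials in the ordinary ones, so \eqref{final} holds for them as well. The operators $\psi$ are affine in $b$ and $b^*$, with mean $\phi$ and with $\langle\Omega,\xi\xi\,\Omega\rangle=0$. This proves (i) and (iii).

For (ii), put $X=\la x$ and $X'=\la(x-y)$. By \eqref{xi}, $\langle\Omega,\xi^*_{x-y,\be}\,\xi_{x\al}\Omega\rangle$ is the $(\al,\be)$ entry of
\[
L^{-d}\sum_{k\in\Lambda^*}e^{ik\cdot y}\big(z\,u(t,X,k)u(t,X',k)^*+g_L(t,X,k)g_L(t,X',k)^*\big).
\]
This equals $\int e^{ik\cdot y}W_L(t,X,k)\,dk+O(\la|y|)$. It remains to use \eqref{WL}.
\end{proof}

The HFB equations turn out to be the first member, $K=1$, of the family \eqref{gal}. To see this we use their description by a self-consistent quadratic Hamiltonian, as in \cite{BBCFS}.

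\begin{proof}[Proof of Corollary~\ref{cor:hfb}]
By Wick's theorem, \eqref{hfb} is a finite system of ordinary differential equations for the one- and two-point functions. On its maximal interval of existence, write $\langle\cdot\rangle$ for $\om^q_t$. Let $\psi^q$ solve the linear equation
\begin{multline*}
\big[(i\partial_t-\la^{-1}\eps(D)-E)\psi^q\big]_\al\\
=\sum_\be U_{\al\be}\Big(\langle a_\be^*a_\be a_\al\rangle+\langle a^*_\be a_\be\rangle\,\xi^q_\al+\langle a^*_\be a_\al\rangle\,\xi^q_\be+\langle a_\be a_\al\rangle\,\xi^{q*}_\be\Big).
\end{multline*}
Here $\psi^q(0)=a$, $\xi^q:=\psi^q-\langle a\rangle$, and all factors are taken at the same site.

This is the Heisenberg equation of a quadratic Hamiltonian, so $\psi^q$ obeys the CCR. By Wick's theorem, its vacuum expectations up to second order satisfy the same linear equations as the one- and two-point functions of $\om^q_t$. Hence they coincide with them.

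It follows that the right side above is the part of degree at most one in the normally ordered form of $\sum_\be U_{\al\be}\psi^{q*}_\be\psi^q_\be\psi^q_\al$. Taking adjoints as well, we see that $A^\s:=(\psi^q)^\s\Omega$ solves \eqref{gal} with $K=1$. By Proposition~\ref{prop:approx}, the solution extends to $[0,T]$, and \eqref{final} holds with $\om^q_t$ in place of $\om_t$.
\end{proof}

\appendix

\section{Well-posedness of the kinetic equations}\label{app:wp}

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
Free transport is a strongly continuous group of isometries on $L^1(\BZ;H^m)$, and $H^m$ is an algebra. The contraction principle gives a unique maximal solution, which is global unless its norm blows up.

The matrices acting in \eqref{kin1} and \eqref{kin2} are hermitian. Thus $|\phi(t,X)|$ is constant in time, and $W$ evolves by unitary conjugation along the characteristics. Consequently $\|\phi\|_\infty$ and $\int\|W(\cdot,k)\|_\infty\,dk$ are conserved, and the mean fields stay bounded in $L^\infty$. The inequality
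\[
\|fg\|_{H^m}\ls\|f\|_\infty\|g\|_{H^m}+\|f\|_{H^m}\|g\|_\infty
\]
then bounds the nonlinear terms in $\mathcal X^m$ by a constant times $\|(\phi,W)\|_{\mathcal X^m}$. Gr\"onwall's lemma excludes blow-up.
\end{proof}

\section{Dispersive estimates}\label{app:disp}

We begin with a counting estimate. It is uniform on the finite lattice, although the particles may wind around it many times.

\begin{lemma}\label{lem:count}
Let $k\in\Lambda^*$, and let $f$ be a function on $\Lambda^*$. Then
\[
L^{-d}\sum_{p\in\mathcal P}|f(p)|^2\ls\kappa^2\|f\|_{L^r(\BZ)}^2
\]
in each of the following cases:
\begin{enumerate}
\item $\mathcal P=\{p:|k+p-k_\pm|\le2\delta\}$;
\item $\mathcal P=\{p:\s\eps(k+p)-\s'\eps(p)\in I\}$, where $I$ is an interval of length at most $\la^{2/3}$, and $|k-k_{\s\s'}|\ge\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By H\"older's inequality and \eqref{kappa}, it suffices to show that $L^{-d}|\mathcal P|\ls\la^{1/6}$. This is clear in the first case.

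In the second case, choose $j$ with $|e^{ik_j}-\s\s'|\gtrsim\delta$. As a function of $p_j$, the expression $\s\eps(k+p)-\s'\eps(p)$ is a constant plus a shifted cosine of amplitude $2|e^{ik_j}-\s\s'|$. So this cosine is confined to an interval of length $O(\la^{1/3})$. Hence $p_j$ lies in at most two arcs of length $O(\la^{1/6})$.
\end{proof}

We also need the large sieve inequality, for which we recall Gallagher's proof \cite{Ga}.

\begin{lemma}\label{lem:sieve}
Let $J$ be an interval of length $|J|$. Let finitely many $\om_i\in\R$ and $c_i\in\C$ be given, such that $\sum_{\om_i\in I}|c_i|^2\le m$ for every interval $I$ of length $1/|J|$. Then, for $G$ and $H_i$ with values in a Hilbert space,
\begin{align}
\sum_i|c_i|^2\Big\|\int_Je^{is\om_i}G(s)\,ds\Big\|^2&\ls m|J|\int_J\|G(s)\|^2ds,\label{s1}\\
\frac1{|J|}\int_J\Big\|\sum_i\bar c_i\,e^{-is\om_i}H_i\Big\|^2ds&\ls m\sum_i\|H_i\|^2.\label{s2}
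\end{align}
\end{lemma}

\begin{proof}
The two inequalities are dual to each other, and by translation and scaling we may take $J=[0,1]$. Let $\tilde G(\om)=\int_Je^{is\om}G(s)\,ds$. On an interval $I$ of length one, $\sup_I\|\tilde G\|^2\ls\int_I(\|\tilde G\|^2+\|\tilde G'\|^2)$. Sum over a partition of $\R$ into such intervals, and use Plancherel's theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:create}]
Expand the symbol of $\Xi$ as $f=\sum_\mu e^{2\pi i\mu\cdot X}f_\mu(t,p)$. The $L^r$ norms of $f_\mu$ and $\partial_tf_\mu$ decay faster than any power of $|\mu|$. We move the factor $e_\mu$ onto $F$ and use \eqref{comm}. This reduces \eqref{c1} and \eqref{c2} to symbols that do not depend on $X$. For these, the $q$-th coefficient of $b^*(\Xi)F$ is $b^*(\Xi_{x=0})\hat F(q)$, so we may treat each $q$ separately.

Decompose $\hat F(q)=\sum_kF^{(k)}$ into eigenvectors of $q+P$ with eigenvalues $k$. We use the inequality
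\[
\Big\|\sum_{p,j}b^*_{p,j}G_{p,j}\Big\|^2\le(n+1)\sum_{p,j}\|G_{p,j}\|^2,\qquad G_{p,j}\in\cF_{\le n}.
\]
The squared norm of the $q$-th coefficient of $\Pi_\pm b^*(\Xi)F$ is then bounded by a constant times
\[
\sum_k\|F^{(k)}\|^2\,L^{-d}\sum_p\chi_\pm(k+p)^2|f(p)|^2 .
\]
Lemma~\ref{lem:count}(1) gives \eqref{c1}.

For \eqref{c2}, the part $\Pi_{\s\s'}F$ is handled by \eqref{alg}. We may thus assume that $F^{(k)}=0$ for $|k-k_{\s\s'}|<\delta$. Writing $f(s)=f(0)+\int_0^s\partial_tf(s')\,ds'$, we reduce further to a symbol independent of time, with the time integral restricted to some interval $[s',t']\subset[0,t]$. The squared norm of the $q$-th coefficient is now bounded by a constant times
\[
\sum_kL^{-d}\sum_p|f(p)|^2\Big\|\int_{s'}^{t'}e^{is(\s\eps(k+p)-\s'\eps(p))/\la}F^{(k)}(s)\,ds\Big\|^2 .
\]
By Lemma~\ref{lem:count}(2) and \eqref{s1} with $J=[0,T]$, this is $\ls\kappa^2\|f\|_{L^r}^2\sup_{s\le t}\|\hat F(q,s)\|^2$. Taking square roots and summing over $q$ proves \eqref{c2}.

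Finally, \eqref{c3} follows by applying \eqref{c2} to the field $b^*(\Xi')F$, and then using \eqref{c1}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
The map $\Phi\mapsto(R(A^{\s'}_{x\al}(s))\Phi_x(s))_{s,x}$ is a polynomial in the $\tilde b_{p,j}$. Its coefficients map $\ell^2(\Lambda)$ to $L^2(J,ds/\tau;\ell^2(\Lambda))$. By Lemma~\ref{lem:transfer}, it suffices to show that its norm on $\ell^2(\Lambda)\otimes\cF_{\le C'\ell}$ is $O(1)$.

The parts of $A$ coming from $\phi$ and from $A-Z$ are bounded on this space. There remains a wave $\Xi$, and $R(\Xi)=b^*(\Xi)+b(\Xi')$, where $\Xi'$ is a wave of the opposite sign. The CCR give
\begin{equation}\label{ccr}
\|b^*(\Xi_x)\Psi\|^2=\|\Xi_x\|^2\|\Psi\|^2+\|b(\Xi_x)\Psi\|^2 .
\end{equation}
It is therefore enough to treat the operator $(\mathcal T_s\Phi)_x:=b(\Xi_x(s))\Phi_x$, for a wave $\Xi$ of arbitrary sign $\s'$.

By Fourier expansion and the triangle inequality, we may assume that the symbol $f$ does not depend on $X$. Freezing it in time on $J$ causes an error $O(\tau\ell^{1/2})$. Let a tilde denote the unitary Fourier transform in $x$. Then
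\begin{equation}\label{Ts}
\widetilde{\mathcal T_s\Phi}(k)=L^{-d/2}\sum_{p,j}e^{i\s's\eps(p)/\la}\,\overline{f_j(p)}\;b_{p,j}\tilde\Phi(k+p).
\end{equation}
Note that
\begin{equation}\label{sumb}
\sum_{k,p,j}\|b_{p,j}\tilde\Phi(k+p)\|^2=\langle\Phi,\cN\Phi\rangle\ls\ell\,\|\Phi\|^2 .
\end{equation}
Let $\Pi'$ be the projection onto the momenta with $|k-k_{\s\s'}|<\delta$. We insert $\Phi(s)$ in \eqref{Ts}. For each $k$ outside this ball we use \eqref{s2} and Lemma~\ref{lem:count}(2), noting that $\la/\tau=\la^{2/3}$. With \eqref{sumb}, this gives
\[
\frac1\tau\int_J\|(1-\Pi')\mathcal T_s\Phi(s)\|^2ds\ls\kappa^2\ell\,\|\Phi\|^2 .
\]

For $\Pi'\mathcal T_s$ there is no oscillation, and we estimate the adjoint at a fixed time. Let $\Psi\in\ell^2(\Lambda)\otimes\cF_{\le C'\ell}$. By \eqref{ccr},
\[
\|\mathcal T_s^*\Pi'\Psi\|^2=\|f\|_{L^2}^2\|\Pi'\Psi\|^2+\|\mathcal T_s\Pi'\Psi\|^2 .
\]
In the formula \eqref{Ts} for $\mathcal T_s\Pi'\Psi$, only those $p$ with $|k+p-k_{\s\s'}|<\delta$ occur. The Cauchy-Schwarz inequality, Lemma~\ref{lem:count}(1) and \eqref{sumb} yield $\|\mathcal T_s\Pi'\Psi\|^2\ls\kappa^2\ell\|\Psi\|^2$.

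Altogether, the squared norm of the map is $\ls1+\kappa^2\ell+\tau^2\ell\ls1$.
\end{proof}

\end{document}
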